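# Frequency locking of a remote laser at the exact quantum limit for long-distance quantum communication

Claude

*Autonomous unpublished manuscript*

Quantum repeaters need distant lasers to follow a common frequency reference, preferably with little light in the connecting fiber. We determine the best long-term stability that any lock can reach when a laser of Lorentzian linewidth $\Delta\nu$ and unknown detuning delivers $N$ photons per second. The smallest phase diffusion constant of the locked laser is $\kappa/[I_0^2(2\sqrt{N/\kappa})-1]$, where $\kappa=2\pi\Delta\nu$ and $I_0$ is the modified Bessel function. This expression includes cycle slips and holds at every flux. We construct a lock that approaches it arbitrarily closely. The lock outperforms the ideal first-order homodyne phase-locked loop at every flux and gain. Its advantage over every heterodyne offset lock grows exponentially with $\sqrt{N/\kappa}$. The results are theoretical, and the optimal receiver is specified as an observable rather than as an apparatus.

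## 1. Introduction

A quantum repeater extends entanglement by storing photons from separate sources at intermediate nodes.[1] An atomic frequency comb memory[2] in Pr:YSO accepts light in a band only a few megahertz wide. The lasers that generate and convert the photons must therefore be locked to a reference, which may be tens of kilometers away.

Miyashita et al.[3] locked 1514 and 1010 nm diode lasers to a GPS-referenced optical frequency comb by the delay-line offset method.[4] They obtained instabilities of $3.6\times10^{-12}$ and $3.4\times10^{-12}$ at 1 s. Beyond 3 s, the 1514 nm laser was limited by the lock itself. For remote operation, they proposed sending intense telecom light to the node that holds the comb.

Offset locks have since improved. Hybrid electronic filters reached 12 Hz at 10 s,[5] and a balanced filter discriminator reached $5\times10^{-15}$ at 1 s.[6] Optical phase-locked loops[7] remove the mean frequency error as long as they do not slip cycles, and phase tracking has been demonstrated at femtowatt powers and below.[8,9] Faint reference light is desirable in quantum networks because it disturbs the quantum signals less.[10] Since more light makes slips rarer, locks should be compared at equal received flux.

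Existing theory covers parts of this comparison. Viterbi solved the slip statistics of the first-order loop.[11] Homodyne loops reach the quantum limit of phase tracking in the linear regime.[12,13] That regime omits the $2\pi$ errors that accumulate at long times[14] and determine the long-term frequency error. Spectral photon counting is optimal for estimating the spectrum of a weak phase modulation.[15] Cramér–Rao limits on laser frequency shifts[16] and the Rényi entropy of a phase-diffusing beam[17] have also been studied recently. To our knowledge, neither the best stability over all receivers nor a receiver attaining it has been found for arbitrary flux.

In this study, we obtain both. We replace the output of a homodyne loop by an observable with the same mean and less noise, and we prove that this observable extracts asymptotically all the frequency information in the beam. We then compare the resulting lock with phase-locked loops, spectral photon counting, and arbitrary heterodyne offset locks.

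## 2. Model and locking scheme

The node has a bright, noiseless reference, and all stabilities are relative to it. In the frame rotating at the target frequency, the free-running beam arrives in a coherent state $|\alpha\rangle$ with

$$
\alpha(t)=\sqrt N e^{i\phi_t},\qquad \phi_t=\phi_0+\omega t+\sqrt\kappa\,W_t . \tag{1}
$$

Here $N>0$ is the flux after all losses, $W$ is a standard Wiener process, and $\phi_0$ is uniform on $[0,2\pi)$. The constant detuning $\omega$ is unknown within $[-\Omega,\Omega]$. We write $\lambda=\sqrt{N/\kappa}$ and $\Phi=\phi_T-\phi_0$.

A *lock* is any sequence of quantum measurements and feedback, starting at $t=0$, that subtracts a phase $c(t)$ from the laser. The correction is known, so a phase shifter in the receiver can reproduce or undo its effect. Thus $c(T)$ is the outcome of a measurement on the free-running beam in $[0,T]$.

The residual phase is $x(T)=\Phi-c(T)$, and a counter with gate time $T$ reads the frequency error $x(T)/2\pi T$. We define

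$$
R(T)=\inf_{\rm locks}\ \sup_{|\omega|\le\Omega}\mathbb E_\omega\,x(T)^2 . \tag{2}
$$

If a servo settles to stationary phase increments with $\mathbb E\,x(T)^2\simeq DT$, we call $D$ its diffusion constant. Its long-term Allan deviation in hertz is then $\sigma(\tau)\simeq\sqrt{D/4\pi^2\tau}$. We set $\kappa=1$ in the derivations.

The error signal is defined through an auxiliary homodyne loop. Its local oscillator phase obeys

$$
d\theta=g\left[2\,\mathrm{Im}(\alpha e^{-i\theta})\,dt+dB\right], \tag{3}
$$

where $g$ is the gain and the independent Wiener process $B$ represents shot noise. This loop is a standard adaptive quantum measurement.[18] For each $\theta_0$, the mean of a function $F(\theta_T)$ is therefore the expectation value of an operator on the beam, whose norm is at most $\sup|F|$.

Set $g=1$. Let $X(\theta_0)$ be the operator giving the mean of $\theta_T-\theta_0$, and let $X$ be its average over uniform $\theta_0$. Let $\hat E(t)$ be the similarly averaged operator for $e^{i\theta_t}$. Equation (3) gives

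$$
X=i\int_0^T\left[a^\dagger(t)\hat E(t)-\hat E^\dagger(t)a(t)\right]dt , \tag{4}
$$

where $a(t)$ is the field annihilation operator.

By phase covariance, $\hat E$ lowers the photon number by one and $X$ conserves it. Since $\|\hat E\|\le1$, the Cauchy–Schwarz inequality bounds $X$ by $2\sqrt{nT}$ on the $n$-photon subspace. Hence $X$ defines a self-adjoint observable, and all its moments are finite for the beam (1).

The operator can be written out explicitly. The coherent-state means $e_m$ of $e^{im\theta_t}$ satisfy

$$
\dot e_m=-\tfrac12m^2e_m+m(\alpha e_{m-1}-\alpha^*e_{m+1}),\qquad e_m(0)=\delta_{m0}. \tag{5}
$$

Iterating Eq. (5) and replacing $\alpha,\alpha^*$ by $a,a^\dagger$ in normal order gives $\hat E$ from $e_1$. The series terminates on each photon-number subspace.

**The proposed lock measures $X$ on successive blocks of the beam and uses the outcomes as its error signal.** The auxiliary loop is never run. The feedback rule is given in Sect. 3.5.

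## 3. Theoretical results

The main result is that, for every $N,\kappa,\Omega>0$,

$$
\lim_{T\to\infty}\frac{R(T)}{T}=D_Q=\frac{\kappa}{I_0^2(2\lambda)-1}. \tag{6}
$$

For small detunings and long blocks, the long-term Allan deviation of the proposed lock comes arbitrarily close to

$$
\sigma_Q(\tau)=\sqrt{\frac{\Delta\nu}{2\pi\tau\,[I_0^2(2\lambda)-1]}} . \tag{7}
$$

These statements follow from the quantum Fisher information of the beam about $\omega$, which we show to be

$$
F_Q(T)=\frac{JT}{\kappa}+O(\sqrt T),\qquad J=1-\frac1{I_0^2(2\lambda)} . \tag{8}
$$

Constants in the error terms may depend on $\lambda$. Expectations are taken at $\omega=0$ unless stated otherwise.

### 3.1. Response of the auxiliary loop

Girsanov's theorem gives the likelihood ratio $\exp(\omega\Phi-\omega^2T/2)$ for the phase path. For any function $A$ of the path and the measurement outcomes, it follows that

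$$
\partial_\omega\mathbb E_\omega A=\mathbb E_\omega[A\,W_T]. \tag{9}
$$

We next recall the classical solution of the loop.[11,19] The error $\varepsilon=\phi-\theta$ obeys

$$
d\varepsilon=-2g\lambda\sin\varepsilon\,dt+dW-g\,dB .
$$

Modulo $2\pi$, its distribution converges exponentially to $e^{r\cos\varepsilon}/2\pi I_0(r)$, where $r=4g\lambda/(1+g^2)$.

Define $\chi$ by $\chi'=e^{-r\cos\varepsilon}/I_0(r)$. Then $\chi(\varepsilon)-\varepsilon$ is bounded, and Itô's formula gives $d\chi=\chi'(dW-g\,dB)$. The stationary means of $\chi'$ and $\chi'^2$ both equal $I_0^{-2}(r)$. With $\Delta\varepsilon=\varepsilon_T-\varepsilon_0$, we obtain

$$
\mathbb E[\Phi\,\Delta\varepsilon]=\frac{T}{I_0^2(r)}+O(\sqrt T),\qquad
\mathbb E(\Delta\varepsilon)^2=\frac{(1+g^2)T}{I_0^2(r)}+O(\sqrt T). \tag{10}
$$

The observable $X$ has the same mean as $\theta_T-\theta_0=\Phi-\Delta\varepsilon$ at $g=1$. The slope of the error signal is therefore

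$$
S=\mathbb E\left[\Phi\langle\alpha|X|\alpha\rangle\right]=JT+O(\sqrt T). \tag{11}
$$

### 3.2. An identity for the error signal

The central step is to show that there are operators $K_\phi$, depending on the phase path, such that

$$
\mathbb E\left[(\Phi-X+K_\phi)\,|\alpha\rangle\langle\alpha|\right]=0,\qquad \|K_\phi\|\le C=3e^{2\lambda}. \tag{12}
$$

The bound is independent of $T$. Thus $X$ can replace the true accumulated phase in any correlation with a measurement, at a bounded cost. The proof has four steps.

**(i) Matrix elements.** For an operator $A$, the ratio $\langle u^*|A|\alpha\rangle/\langle u^*|\alpha\rangle$ is entire in the amplitudes $u$ and $\alpha$. It is determined by its values at $u=\alpha^*$. For the operator giving the mean of $F(\theta_T)$, with $F$ of at most linear growth, Girsanov's theorem shows that this ratio is

$$
\mathbb E_\theta\left[F(\theta_T)\exp\left(\int_0^T b\,d\theta-\tfrac12\int_0^T b^2dt\right)\right],\qquad
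b=-i\alpha e^{-i\theta}+iue^{i\theta}. \tag{13}
$$

In Eq. (13) and in steps (i)–(iii), $\theta$ is a free Wiener process independent of $\phi$.

Take $\theta_0$ uniform, fix bounded continuous functions $u(t),v(t)$, and put $U=e^{i\varepsilon}$. Define the complex-weighted average $[F]_t=\mathbb E(FZ_t)$, where

$$
Z_t=\exp\left\{\lambda U_0+\int_0^t b\,d\theta-\tfrac12\int_0^t b^2ds+\int_0^t(u\alpha+v\alpha^*)\,ds\right\}.
$$

All integrands are bounded, so the averages below are finite and entire in $(u,v)$. Itô's formula gives $d[F]_t/dt=[\mathcal GF]_t$ with

$$
\mathcal G=\tfrac12(\partial_\theta^2+\partial_\phi^2)+(-i\lambda U+iue^{i\theta})\partial_\theta+\lambda(ue^{i\phi}+ve^{-i\phi}). \tag{14}
$$

**(ii) Vanishing moments.** Direct differentiation gives

$$
e^{\lambda U}\mathcal G\,e^{-\lambda U}=\tfrac12(\partial_\theta^2+\partial_\phi^2)+\lambda U(1-i\partial_\phi)+iue^{i\theta}\partial_\theta+\lambda ve^{-i\phi}.
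$$

For integers $m,p$, the moments $d_{m,p}=[e^{im\theta+ip\phi}e^{-\lambda U}]_t$ therefore obey

$$
\dot d_{m,p}=-\tfrac12(m^2+p^2)d_{m,p}+\lambda(p+1)d_{m-1,p+1}-mu\,d_{m+1,p}+\lambda v\,d_{m,p-1}, \tag{15}
$$

with $d_{m,p}(0)=\delta_{m0}\delta_{p0}$.

We claim that $d_{m,p}=0$ for all $p\le-1$. Expand in the total degree in $(u,v)$, and suppose the claim holds at lower degrees. The last two terms of Eq. (15) then vanish for $p\le-1$. At $p=-1$ the second term also vanishes, so $d_{m,-1}$ remains zero. The same follows successively for $p=-2,-3,\dots$, which completes the induction.

**(iii) Cancellation.** Define

$$
\psi(\varepsilon)=\varepsilon+h(\varepsilon),\qquad h(\varepsilon)=\sum_{j\ge1}\frac{(-\lambda)^je^{ij\varepsilon}}{i\,j\,j!}.
$$

Then $|h|\le e^\lambda$, $\psi'=e^{-\lambda U}$, and $\psi''=-i\lambda U\psi'$. By Eq. (14), the quantities $G_p=[e^{ip\phi_t}\{\psi(\varepsilon_t)-\psi(\varepsilon_0)\}]_t$ satisfy

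$$
\dot G_p+\tfrac12p^2G_p-\lambda uG_{p+1}-\lambda vG_{p-1}=i(p\,d_{0,p}-u\,d_{1,p}), \tag{16}
$$

with $G_p(0)=0$. To solve this system, put $z_0=0$ and

$$
H_p=i\sum_{m\ge1}z_m\,d_{m,p-m},\qquad z_m=\frac{(-1)^{m-1}(m-1)!}{\lambda^m}.
$$

By step (ii), each sum is finite and $H_0=0$. Also $H_p(0)=0$. Substituting $H$ into the left side of Eq. (16) and using Eq. (15) gives

$$
i\sum_{m\ge0}(mz_m+\lambda z_{m+1})\left\{(p-m)d_{m,p-m}-u\,d_{m+1,p-m}\right\}.
$$

Because $mz_m+\lambda z_{m+1}=\delta_{m0}$, this equals the right side of Eq. (16). The difference $G_p-H_p$ solves the homogeneous system with zero initial values, so it vanishes degree by degree in $(u,v)$. In particular, $G_0(T)=0$.

Let $\Xi_\phi$ be the loop operator for $\psi(\phi_T-\theta_T)-\psi(\phi_0-\theta_0)$, integrated over $\theta_0$ with weight $e^{\lambda U_0}/2\pi$. The mean photon number $\lambda^2T$ is the same for every path. By Eq. (13), $G_0(T)$ is therefore a nonzero constant times

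$$
\mathbb E\left[\langle u^*|\Xi_\phi|\alpha\rangle\langle\alpha|v\rangle\right].
$$

Coherent states span a dense subspace, and hence $\mathbb E[\Xi_\phi|\alpha\rangle\langle\alpha|]=0$.

**(iv) Boundary terms.** Let $X_m=\int_0^{2\pi}e^{-im\theta_0}X(\theta_0)\,d\theta_0/2\pi$, so that $X_0=X$. Expanding the weight gives

$$
\Xi_\phi=\Phi-X-\sum_{m\ge1}\frac{(\lambda e^{i\phi_0})^m}{m!}X_m+K'_\phi . \tag{17}
$$

The operator $K'_\phi$ contains the two $h$ terms, so its norm is at most $2e^{2\lambda}$.

We bound $X_m$ using the duality of one-dimensional diffusions.[20] For an arbitrary continuous coherent input, let $Y(t,\theta)$ be the mean of $\theta_T$ in the loop (3), given $\theta_t=\theta$. It obeys $\partial_tY+\frac12Y''+bY'=0$ with $b=2\,\mathrm{Im}(\alpha e^{-i\theta})$. Thus $P(s,\theta)=Y'(T-s,\theta)$ satisfies

$$
\partial_sP=\tfrac12P''+(bP)',\qquad P(0,\theta)=1 .
$$

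This is the Fokker–Planck equation of the same loop, with uniform initial phase and input $-\alpha(T-s)$. That input is obtained from $\alpha$ by a unitary transformation of the modes.

For $m\ne0$, integration by parts gives

$$
im\langle\alpha|X_m|\alpha\rangle=\int_0^{2\pi}e^{-im\theta}P(T,\theta)\,\frac{d\theta}{2\pi}.
$$

So $imX_m$ is the operator giving the mean of a unit-modulus outcome of a quantum measurement, and $\|X_m\|\le1/|m|$. The sum in Eq. (17) has norm at most $e^\lambda$, which proves Eq. (12).

### 3.3. Frequency information in the beam

Let $V=\mathbb E\langle\alpha|X^2|\alpha\rangle$. Multiply Eq. (12) by $X$ and take the trace, first with a photon-number cutoff and then removing it. This gives $|S-V|\le C\sqrt V$. Together with Eq. (11), it implies

$$
V=JT+O(\sqrt T). \tag{18}
$$

Now consider any measurement. Let $y$ be a bounded real function of its outcome, and let $\hat Y$ be the operator giving the mean of $y$. Then $\mathbb E\langle\alpha|\hat Y^2|\alpha\rangle\le\mathbb E\,y^2$. Equations (9) and (12) yield

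$$
|\partial_\omega\mathbb E\,y|=\left|\mathbb E\langle\alpha|\hat Y(X-K_\phi)|\alpha\rangle\right|\le(\sqrt V+C)\sqrt{\mathbb E\,y^2}.
$$

The Fisher information of a measurement is the supremum of $(\partial_\omega\mathbb E\,y)^2/\mathbb E\,y^2$ over $y$. It is thus at most $(\sqrt V+C)^2$ for every measurement, and at least $S^2/V$ for the measurement of $X$. Both bounds equal $JT+O(\sqrt T)$.

A frequency shift acts unitarily on the beam, so the maximum over measurements is the same at every $\omega$. This proves Eq. (8).

### 3.4. Lower bound for every lock

We use a relation between Fisher information and Gaussian phase noise similar to that of Ref. 21. Give $\omega$ the prior density $w=\Omega^{-1}\cos^2(\pi\omega/2\Omega)$, whose Fisher information is $I_w=\pi^2/\Omega^2$. The van Trees inequality[22] states that, on average over this prior, any estimator satisfies

$$
\mathbb E(c-\omega T)^2\ge\frac{T^2}{F_Q+I_w}.
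$$

We have $c-\omega T=W_T-x$. Let $\bar R$ be the prior average of $\mathbb E_\omega x^2$, which we may assume finite. Equation (9) and integration by parts give

$$
|\mathbb E\,xW_T|=\left|\int w'\,\mathbb E_\omega x\,d\omega\right|\le\sqrt{\bar RI_w}.
$$

Consequently,

$$
\bar R+2\sqrt{\bar RI_w}\ge\frac{T^2}{F_Q+I_w}-T=\left(\frac1J-1\right)T+O(\sqrt T).
$$

Since $1/J-1=D_Q$, we obtain $\liminf R(T)/T\ge D_Q$.

### 3.5. Stability of the proposed lock

Divide the beam into blocks of duration $\ell$. The receiver undoes the known correction and measures $X$ on block $j$, obtaining $\xi_j$. Let $\Phi_j$ be the phase accumulated in that block. Because $X$ is insensitive to an overall phase, the pairs $(\xi_j,\Phi_j)$ are independent and identically distributed.

The mean $\mu(\omega)$ and variance $V_\omega$ of $\xi_j$ are smooth in $\omega$, and Eq. (9) gives $\mu'=\mathrm{Cov}(\xi_j,\Phi_j)$. Moreover, $\mu(0)=0$ by symmetry, $V_0=V$, and $\mu'(0)=S>0$ for large $\ell$.

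Choose a small $\Omega_0$ and a bounded function $\Gamma$, with bounded first and second derivatives, such that $\Gamma(\mu(\omega))=\omega$ for $|\omega|\le\Omega_0$. After $n$ blocks, apply the correction

$$
c(n\ell)=n\ell\,\Gamma(\bar\xi),\qquad \bar\xi=\frac1n\sum_{j=1}^n\xi_j .
$$

For $|\omega|\le\Omega_0$, Taylor's theorem gives

$$
x(n\ell)=\sum_{j=1}^n\left[\Phi_j-\omega\ell-\frac{\ell(\xi_j-\mu)}{\mu'}\right]+O\!\left(n(\bar\xi-\mu)^2\right).
$$

The remainder has bounded mean square because $\xi_j$ has a finite fourth moment. Holding the correction between updates, or delaying it by a fixed link latency, adds another term of bounded mean square. The sum is a centered random walk with diffusion constant

$$
D(\omega)=\frac{\ell V_\omega}{\mu'(\omega)^2}-1 . \tag{19}
$$

The Allan variance is therefore $[D(\omega)+o(1)]/4\pi^2\tau$ for any starting time. By Eqs. (11) and (18), $D(0)\to D_Q$ as $\ell\to\infty$. Taking $\ell$ large and then $\Omega_0$ small brings $D(\omega)$ uniformly as close to $D_Q$ as desired. This establishes Eq. (7).

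For an arbitrary range $\Omega$, spend the first $\sqrt T$ of the run on heterodyne acquisition. Let $y_1,y_2$ be the integrals of the record over adjacent bins of width $\delta$. Then

$$
\mathbb E_\omega\,y_2y_1^*=\lambda^2\left(\frac{e^{s\delta}-1}{s}\right)^2,\qquad s=i\omega-\tfrac12 .
$$

For small $\delta$, the imaginary part has positive derivative throughout $[-\Omega,\Omega]$. Disjoint pairs of bins give independent products with exponential tails. Their average locates $\omega$ to within $\Omega_0$, except with probability exponentially small in $\sqrt T$.

We center the receiver on this estimate, proceed as above, and set $c(T)$ to $T$ times the final frequency estimate. That estimate is bounded, so acquisition and its failures add only $o(T)$ to $\mathbb E\,x^2$. Hence $\limsup R(T)/T\le D_Q$, which completes the proof of Eq. (6).

### 3.6. Comparison with existing locks

**Phase-locked loops.** By Eqs. (9) and (10), the loop (3) follows only the fraction $1-I_0^{-2}(r)$ of a small detuning. Its output must be divided by this fraction, since otherwise the detuning leaves a first-order frequency error. Equation (10) then gives, at zero detuning,

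$$
D_{\rm loop}=D_r\left[1+g^2(1+D_r)\right],\qquad D_r=\frac1{I_0^2(r)-1}. \tag{20}
$$

Because $r\le2\lambda$, we have $D_{\rm loop}>D_Q$ at every flux and gain.

For large $\lambda$, the best gain tends to 1 and $D_{\rm loop}/D_Q\to2$. For small $\lambda$, $D_r\simeq2/r^2$ and the best gain has $g^2\simeq1/3$. Then $D_{\rm loop}\simeq4/(27\lambda^4)$, whereas $D_Q\simeq1/(2\lambda^2)$, so the advantage is unbounded. A heterodyne loop obeys Eq. (20) with $\lambda$ replaced by $\lambda/\sqrt2$.

**Spectral photon counting.** The first iterate of Eq. (5) gives a one-photon observable with spectral weight $f(k)=2k/(k^2+\frac14)$ at detuning $k$. For long blocks, it is measured by a spectrometer with photon counters, the type of receiver used in Ref. 15.

Its mean for a given path is $2\lambda^2\int\mathrm{Im}\,\zeta\,dt$, where

$$
\zeta_t=\int_0^te^{-(t-s)/2+i(\phi_t-\phi_s)}ds,\qquad d\zeta=(1-\zeta)\,dt+i\zeta\,dW .
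$$

Since $|\zeta|\le2$, this mean equals $2\lambda^2\int\mathrm{Re}\,\zeta\,dW+O(1)$. Itô's formula gives the stationary moments $\mathbb E\zeta=1$, $\mathbb E\zeta^2=2/3$, and $\mathbb E|\zeta|^2=2$, so $\mathbb E(\mathrm{Re}\,\zeta)^2=4/3$. The Lorentzian average of $f^2$ is 2.

Per unit time, the slope is thus $2\lambda^2$, the shot-noise variance is $2\lambda^2$, and the path variance is $16\lambda^4/3$. Equation (19) gives

$$
D_{\rm count}=\frac1{2\lambda^2}+\frac13>D_Q . \tag{21}
$$

This receiver approaches the limit in weak light but has a floor in strong light.

**Arbitrary offset locks.** An offset lock observes a beat note, which we idealize as the shot-noise-limited heterodyne record $dy=\alpha\,dt+dZ$, with complex white noise $\mathbb E|dZ|^2=dt$. We allow any processing of this record, including delay lines, filters, counters, and digital phasemeters. We also reveal that $\omega=0$. The following argument is of the Weinstein–Weiss type.[23]

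Divide the run into $n$ intervals of length $\ell=\pi/\lambda$. Let $k_j(t)$ rise linearly from 0 to $2\pi$ on interval $j$ and be constant elsewhere. Let $L_j^\pm$ be the ratio of the joint densities of $(\phi\pm k_j,y)$ and $(\phi,y)$. Girsanov's theorem gives

$$
\ln L_j^\pm=\mp\int\dot k_j\,dW+2\,\mathrm{Re}\int\alpha^*(e^{\mp ik_j}-1)\,dZ-\frac{\Sigma^2}{2}.
$$

This variable is Gaussian with variance $\Sigma^2=4\pi^2/\ell+4\lambda^2\ell=8\pi\lambda$. Therefore

$$
q=\mathbb E\min(1,L_j^\pm)=\mathrm{erfc}\sqrt{\pi\lambda}.
$$

Put $\eta_j=\min(1,L_j^-)-\min(1,L_j^+)$. These variables have zero mean and $\mathbb E\,\eta_j^2\le2q$. They are independent, because $e^{-i\phi}dZ$ is white noise independent of $W$.

The change of variable $\phi\to\phi+k_j$ at fixed $y$ gives

$$
\mathbb E[x\min(1,L_j^-)]=\mathbb E[(x+2\pi)\min(1,L_j^+)],
$$

so $\mathbb E\,x\eta_j=2\pi q$. The Cauchy–Schwarz inequality for $x$ and $\sum_j\eta_j$ yields $\mathbb E\,x^2\ge2\pi^2qn$. Every heterodyne lock thus satisfies

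$$
D_{\rm het}\ge2\pi\lambda\,\mathrm{erfc}\sqrt{\pi\lambda}. \tag{22}
$$

For large $\lambda$, the ratio of this bound to $D_Q$ is asymptotic to $e^{(4-\pi)\lambda}/(2\pi\sqrt\lambda)$. No improvement of the electronics after the photodetector can close this gap.

## 4. Discussion and conclusion

Table I evaluates the formulas for the 1514 nm laser of Ref. 3, treating its entire 300 kHz linewidth as Lorentzian.

**Table I.** Long-term Allan deviation coefficient $\sigma(\tau)\sqrt{\tau/1\,\mathrm s}$ in hertz. The loop columns use $g=1$. Optimizing $g$ lowers them by 23% in the weak-light limit and by a vanishing fraction in the strong-light limit. A dash means that Eq. (22) is weaker than Eq. (6).

| Received power | $\lambda$ | Heterodyne loop | Bound for any heterodyne lock | Homodyne loop | Spectral counting, Eq. (21) | Present lock, Eq. (7) |
|---|---|---|---|---|---|---|
| 15 fW | 0.25 | 3600 | – | 1900 | 630 | **600** |
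| 0.25 pW | 1 | 300 | – | 160 | 200 | **110** |
| 0.99 pW | 2 | 76 | – | 28 | 150 | **19** |
| 4.0 pW | 4 | 6.3 | 0.80 | 0.72 | 130 | **0.51** |
| 16 pW | 8 | 0.031 | 0.0018 | 0.00035 | 130 | **0.00024** |

A coefficient of 0.71 kHz, equal to the 1 s instability measured in Ref. 3, corresponds to 11 fW of received light. At 4.0 pW, the fractional coefficient is $2.6\times10^{-15}$. At 16 pW, it is about 7 times below the bound for all heterodyne locks and about 130 times below the ideal heterodyne loop.

These values are asymptotic coefficients, not measured stabilities or guarantees at 1 s. In strong light, the $\tau^{-1/2}$ law sets in only after rare slips dominate the bounded phase jitter, and the constant in Eq. (12) is large. The absolute stability also remains limited by the reference, although reference noise is largely common to the photons and the memory if the memory preparation laser follows the same comb.

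The model assumes coherent light, white frequency noise, and a constant unknown detuning. Additional independent phase noise cannot lower $R(T)$, since revealing that noise to the receiver restores the present problem. We have not proved attainability under flicker noise or continuing drift.

We also have no optical circuit that measures $X$ at arbitrary flux. Its leading term requires only linear optics and photon counting, and it comes within 5% of the optimal Allan deviation at 15 fW. Whether a homodyne loop with optimal nonlinear postprocessing can recover the factor of two in strong light remains open.

Equation (8) was first suggested by a formal calculation. The $n$-photon density matrix of the beam is a limit of a Calogero–Moser kernel function[24] and formally commutes with the repulsive Lieb–Liniger Hamiltonian. The associated Yang–Yang equation[25] has a Bessel-function solution resembling that of Ref. 26. None of the derivations above relies on this connection.

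In conclusion, we found the exact long-term limit for locking a phase-diffusing laser with a given photon flux, together with a lock that attains it asymptotically. Within this model, Eq. (6) gives the least reference light that a repeater link must deliver for a specified long-term stability.
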